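\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\eg}{\epsilon_\gamma}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{\mathrm{Li}}

\title{Diphoton + jets: photon isolation at NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the dependence on the photon isolation criterion of diphoton production with any
number of jets at next-to-next-to-leading order (NNLO) in QCD, at leading power in the cone
radius. To this end we compute the complete $O(\alpha\alpha_s)$ cone fragmentation functions of
quarks and gluons. The result is exact in the isolation energy, covers fixed, smooth and hybrid
cones, and consists of convergent one- and two-fold integrals. It converts the existing NNLO
predictions for diphoton plus one jet to the fixed cone used by the experiments, and needs only
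NLO hard cross sections to do so. For tight isolation we give the conversion explicitly through
next-to-leading power in the isolation energy.
\end{abstract}

\section{Introduction}
Photon pairs accompanied by jets are the irreducible background to Higgs boson measurements in
the diphoton channel. Inclusive diphoton production is known at NLO~\cite{diphox},
NNLO~\cite{aannlo} and N$^3$LO~\cite{n3lo}. The NLO corrections with one jet were first
obtained~\cite{nagy} with smooth cone isolation~\cite{frixione}. Gehrmann, Greiner and
Heinrich~\cite{ggh} added fixed cone isolation for this process, found that the two criteria
approach each other for tight parameters, and computed the two-jet process at NLO with a smooth
cone. Later work reached three jets at NLO~\cite{badger} and one jet at
NNLO~\cite{chawdhry,buccioni}.

The NNLO calculations with a jet use a smooth or a hybrid~\cite{siegert} cone, whereas all
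measurements use a fixed cone. Fixed cone results at NNLO have been obtained by antenna
subtraction for single photons~\cite{antenna} and, very recently, for inclusive photon
pairs~\cite{realistic}. For a photon pair with hadronic recoil, Ref.~\cite{realistic} has NLO
accuracy. There the fixed cone lowers the diphoton transverse momentum spectrum by about $5\%$
to $30\%$ relative to the hybrid cone.

For narrow cones the isolation dependence is process independent~\cite{cfgp,balsiger}. Becher,
Favrod and Xu~\cite{bfx} described it by cone fragmentation functions, which they computed at
$O(\alpha)$. This is the order needed at NLO. At NNLO they obtained the difference between
smooth and fixed cones in the limit of vanishing isolation energy, where photon fragmentation
and the entire $O(\alpha)$ difference drop out.

We present what is, to our knowledge, the first complete calculation of the cone fragmentation
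functions at $O(\alpha\alpha_s)$. The main result is eq.~(\ref{eq:main}). Through
eq.~(\ref{eq:convert}) it extends the comparison of isolation criteria in Ref.~\cite{ggh} to
NNLO and to any number of jets. Our results are analytic and neglect powers of the cone radius.
We do not evaluate hadronic cross sections.

\section{Photon isolation and cone fragmentation}
Let $p_T$ be the transverse momentum of a photon, and $E(r)$ the hadronic transverse energy
within a distance $r$ of it in rapidity and azimuth. We write a cone criterion as
\begin{equation}
r^2\geq\rho\big(E(r)/p_T\big)\qquad\text{for all }r\geq0 .
\label{eq:iso}
\end{equation}
The profile $\rho(x)$ is the smallest squared distance at which an energy fraction $x$ is
admitted. For a small cone of radius $R$ and isolation energy $\eg p_T$,
\begin{equation}
\rho_{\rm fixed}(x)=R^2\,\theta(x>\eg),\qquad
\rho_{\rm smooth}(x)=R^2\min\big(1,(x/\eg)^{1/n}\big).
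\end{equation}
The hybrid profile is the maximum of a fixed profile and a smooth one with parameters
$R_d<R$ and $\e_d$. We allow any bounded, non-decreasing, piecewise smooth $\rho$ that vanishes
at least like a power of $x$ at $x=0$. This includes discretized cones. The parameters may
depend on $p_T$, which is held fixed throughout.

Our starting point is the small-cone factorization of Refs.~\cite{balsiger,bfx}, applied to each
photon. Up to powers of $R$,
\begin{equation}
d\sigma(\gamma\gamma+\text{jets})=\sum_{i,j\in\{\gamma,q,\bar q,g\}}
d\hat\sigma_{ij}\otimes F_i\otimes F_j ,\qquad F_\gamma=\delta(1-z).
\label{eq:fact}
\end{equation}
Here $d\hat\sigma_{ij}$ is the $\overline{\rm MS}$ cross section for identified particles $i,j$
without isolation, including parton distributions and symmetry factors. The cone fragmentation
function $F_i(z)$ describes the collinear decay of $i$ into a photon of momentum fraction $z$
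that satisfies eq.~(\ref{eq:iso}). The jet algorithm acts on all partons and on the collinear
remnants, which have fraction $\zb=1-z$. The two photons must be separated by much more than
$R$, and the observable must not otherwise resolve angles of order $R$ around them.

As in Ref.~\cite{realistic} we count the ordinary fragmentation functions as
$D_i=\frac{\alpha}{2\pi}d_i=O(\alpha)$. We expand
\begin{equation}
F_i=\frac{\alpha}{2\pi}\Big[F_i^{(0)}+\frac{\alpha_s}{2\pi}F_i^{(1)}+\dots\Big].
\end{equation}
From now on $\rho$ without an argument means $\rho(\zb/z)$, and $L=\ln(p_T^2\rho/\mu^2)$, where
$\mu$ is the fragmentation scale. If $\rho=0$ nothing is vetoed, the perturbative collinear
integrals are scaleless, and $F_i=D_i$. In that case $F_i^{(0)}=d_i$ and $F_i^{(1)}=0$. If
$\rho>0$, then~\cite{bfx}
\begin{equation}
F_i^{(0)}=e_i^2f(z,L),\qquad f(z,L)=-P(z)\,(L+2\ln\zb)-z,\qquad P(z)=\frac{1+\zb^2}{z},
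\label{eq:lo}
\end{equation}
with $e_i$ the electric charge. It remains to find $F_i^{(1)}$ for $\rho>0$. We take $\zb/z$ away
from the isolated points where the profile is not smooth. At those points only integrable
logarithms arise.

\section{Photon from a quark}
\subsection{Setup of the calculation}
The setup is common to quarks and gluons. As in Ref.~\cite{rw}, we obtain the bare functions by
integrating splitting functions over collinear phase space in $d=4-2\e$ dimensions. We define
$N=e^{\e\gamma_E}/\Gamma(1-\e)$ and $G=e^{\e\gamma_E}\Gamma(1+\e)$. Up to $O(\e^3)$ these satisfy
$N=1-\zeta_2\e^2/2$, $NG=1$ and $N/G=1-\zeta_2\e^2$. With $P(z,\e)=P(z)-\e z$, the kernels for
$i\to j$, where $j$ has fraction $y$, are
\begin{align}
P_{qq}&=C_F\Big[\frac{1+y^2}{1-y}-\e(1-y)\Big]\equiv C_F\,p_q, &
P_{qg}&=C_F\,P(y,\e),\nonumber\\
P_{gq}&=T_R\Big[1-\frac{2y(1-y)}{1-\e}\Big]\equiv T_R\,p_g, &
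P_{gg}&=2C_A\frac{(1-y+y^2)^2}{y(1-y)} .
\end{align}
In convolutions written with $\otimes$ they are taken at $\e=0$, with their usual endpoint terms.
We set $c_q=C_Fe_q^2$ and $c_g=2T_R\sum_qe_q^2$, where the sum runs over the $N_F$ flavors. Mass
factorization is the same as for $D_i$~\cite{gdrg,antenna}. It gives
$F_i^{(0)}=F_i^{B(0)}-e_i^2P/\e$ and
\begin{equation}
F_i^{(1)}=F_i^{B(1)}-\frac1\e\sum_jP_{ij}\otimes F_j^{B(0)}
+c_i\Big[\frac{p_i\otimes P}{2\e^2}-\frac{P_i^{(1)}}{2\e}\Big],
\label{eq:mf}
\end{equation}
where $B$ marks bare functions and $c_iP_i^{(1)}$ is the NLO time-like kernel for $i\to\gamma$.

\paragraph{Phase space.}
We measure the angular vectors $\theta_k$ of the partons from the photon, with the measure
$[d\theta]=e^{\e\gamma_E}\pi^{\e-1}d^{2-2\e}\theta$. The splitting $q\to\gamma q$ at squared angle
$a$ has the weight $e_q^2NP(z,\e)(\zb^2p_T^2/\mu^2)^{-\e}\,da/a^{1+\e}$. Its integral over
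$a>\rho$ is $e_q^2f^B$, with
\begin{equation}
f^B(z,L)=\frac N\e\,P(z,\e)\,\zb^{-2\e}e^{-\e L},
\label{eq:fB}
\end{equation}
which reproduces eq.~(\ref{eq:lo}).

In the splittings $q\to\gamma\,q_1g_2$ and $g\to\gamma\,q_1\bar q_2$ the momentum fractions obey
$z_1+z_2=\zb$. We write $y=1-z_2$, $\xi=z/y$, $a=\theta_1^2$ and $b=\theta_2^2$. In units of
$(p_T/z)^2$ the invariants are
\begin{equation}
s_1=zz_1a,\qquad s_2=zz_2b,\qquad s_3=z_1z_2(\theta_1-\theta_2)^2,\qquad s=s_1+s_2+s_3 .
\end{equation}
The change from transverse momenta to $\theta_1,\theta_2$ has the Jacobian
$(zz_1z_2\,p_T^2/z^2)^{2-2\e}$. The double real weight is therefore
\begin{equation}
c_i\,(\mu^2/p_T^2)^{2\e}\,z^{4\e}(zz_1z_2)^{1-2\e}\,M_i\;dz_2\,[d\theta_1][d\theta_2].
\label{eq:ps}
\end{equation}
The squared matrix elements $M_i$ are given in eqs.~(\ref{eq:Mq}) and~(\ref{eq:Mg}). They are
regular at $b=0$, and for $a\ll b$ they reduce to the strongly ordered form
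\begin{equation}
M_i^{\rm so}=\frac{p_i(y,\e)\,P(\xi,\e)}{s_1\,yz_2b}.
\label{eq:so}
\end{equation}

\paragraph{The isolation constraint.}
Let $\rho_k=\rho(z_k/z)\leq\rho$. For two partons, eq.~(\ref{eq:iso}) requires $a>\rho_1$,
$b>\rho_2$ and $\max(a,b)>\rho$. Separating the cases $a>\rho$ and $a<\rho$ turns this into
\begin{equation}
\Theta=\theta(a>\rho)+\theta(\rho_1<a<\rho<b)-\theta(b<\rho_2)\,\theta(a>\rho).
\label{eq:theta}
\end{equation}
The first term does not restrict parton 2, and it is also the constraint on the one-loop
correction to $q\to\gamma q$. At fixed $z$ it is the same for all profiles with the same $\rho$.
After parton 2 is integrated out, scaling leaves
$\int_\rho^\infty da\,a^{-1-2\e}=\rho^{-2\e}/(2\e)$. We can thus write the sum of this term and
the virtual correction as
\begin{equation}
c_i\,NG\,\frac{e^{-2\e L}}{2\e^2}\,X_i,\qquad X_i=X_{i,0}+\e X_{i,1}+\e^2X_{i,2}+\dots
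\label{eq:X}
\end{equation}
The functions $X_i(z)$ are computed in sections \ref{sec:q} and \ref{sec:g}.

In the second term of eq.~(\ref{eq:theta}) we add and subtract $M_i^{\rm so}$, a device familiar
from small-radius jets~\cite{smallR}. The added term factorizes into a splitting $i\to j$ at
$b>\rho$ and a decay $j\to\gamma$ at $\rho_1<a<\rho$. Non-perturbative fragmentation is the same
configuration with $a=0$, and it is admitted exactly when $\rho_1=0$. The two decay mechanisms
together have the weight $\delta^B_j(\xi)=F_j^{B(0)}(\xi)-e_j^2f^B(\xi,L)$, where $L$ is still
evaluated at $z$. This is finite for $\e\to0$, with the limit
\begin{equation}
\delta_j(\xi)=\begin{cases}e_j^2P(\xi)\ln(\rho/\rho_1),&\rho_1>0,\\
d_j(\xi)-e_j^2f(\xi,L),&\rho_1=0,\end{cases}
\qquad \rho_1=\rho\Big(\frac{1-\xi}{\xi}\Big).
\end{equation}
The splitting $i\to j$ follows from eq.~(\ref{eq:fB}) with $z\to y$ and $p_T\to yp_T/z$. It has
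the weight $(N/\e)P_{ij}(y,\e)\,[y(1-y)/z]^{-2\e}e^{-\e L}$.

Now insert $F_j^{B(0)}=e_j^2f^B+\delta_j^B$ into eq.~(\ref{eq:mf}). The $\delta_j^B$ part cancels
the pole of this weight. Endpoint terms do not contribute, because $\delta_j^B(z/y)=O(1-y)$. What
remains is the convolution of $\delta_j$ with $-K_{ij}$, where
\begin{equation}
K_{ij}(y)=P_{ij}(y,0)\Big[L+2\ln\frac{y(1-y)}{z}\Big]-\partial_\e P_{ij}(y,\e)\big|_{\e=0}.
\end{equation}
For a fixed cone, the terms proportional to $d_j$ are the known small-cone corrections to the
fragmentation component~\cite{cfgp}. The $f^B$ part gives $-c_iNe^{-\e L}Y_i/\e^2$, where
$Y_i=p_i\otimes[P(z,\e)\zb^{-2\e}]$ has the expansion coefficients
\begin{equation}
Y_{i,0}=p_i\otimes P,\quad Y_{i,1}=-p_i\otimes[2P\ln\zb+z],\quad
Y_{i,2}=2\,p_i\otimes[P\ln^2\zb+z\ln\zb].
\end{equation}

The subtracted second term and the third term of eq.~(\ref{eq:theta}) can be evaluated at
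$\e=0$, as we verify below. Let $m_i(a,b)=zz_1z_2\,ab\,\langle M_i\rangle$, where the brackets
denote the average over the relative azimuth. This function depends on the angles only through
$t=\min(a,b)/\max(a,b)$. Put $r_k=\rho_k/\rho$. At fixed $t$, the integral over the overall
angular scale is $-\ln\max(t,r_1)$ in the second term and $\theta(t<r_2)\ln(r_2/t)$ in the third.
The two terms add up to $c_iW_i$, with
\begin{gather}
W_i=\int_0^{\zb}dz_2\,\big[\Phi_1(1)-\Phi_1(r_1)-\Phi_2(r_2)\big],\label{eq:W}\\
\Phi_1(r)=\int_0^r\frac{dt}{t}\,\big[m_i(t,1)-m_i(0,1)\big]\ln\frac rt,\qquad
\Phi_2(r)=\int_0^r\frac{dt}{t}\,m_i(1,t)\ln\frac rt .\nonumber
\end{gather}
These integrals converge. At $t\to0$, both $m_i(t,1)-m_i(0,1)$ and $m_i(1,t)$ are $O(t)$. At
$t\to1$, the logarithm cancels the collinear pole $1/(1-t)$. At $z_2\to0$, the soft pole $1/z_2$
multiplies terms of order $(1-r_1)\ln(1-r_1)$ or $r_2$, which vanish like a power of $z_2$.
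There is no pole at $z_1=0$.

The azimuthal averages are elementary. With $S=z_1(1-z_1)a+z_2(1-z_2)b$ and
$\Omega=(S^2-4z_1^2z_2^2ab)^{1/2}$,
\begin{equation}
\langle s^{-1}\rangle=\frac1\Omega,\qquad\langle s^{-2}\rangle=\frac{S}{\Omega^3},\qquad
\langle s_3^{-1}\rangle=\frac{1}{z_1z_2|a-b|}.
\end{equation}
All others follow by partial fractions, since $s-s_3$ does not depend on the azimuth.

\paragraph{The two-loop function.}
Collecting terms in eq.~(\ref{eq:mf}), the remaining poles cancel if and only if
\begin{equation}
X_{i,0}=Y_{i,0},\qquad X_{i,1}-2Y_{i,1}=P_i^{(1)} .
\label{eq:poles}
\end{equation}
Both relations are verified below. The finite part, for any admissible profile and $i=q,g$, is
\begin{equation}
\boxed{\begin{aligned}
F_i^{(1)}(z)&=c_i\,(U_i+W_i)-\sum_{j=q,\bar q,g}\int_z^1\frac{dy}{y}\,K_{ij}(y)\,\delta_j(z/y),\\
U_i&=\tfrac12(L^2+\zeta_2)\,Y_{i,0}-\big(P_i^{(1)}+Y_{i,1}\big)L+\tfrac12X_{i,2}-Y_{i,2},
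\end{aligned}}
\label{eq:main}
\end{equation}
with $X_{q,2}$ and $X_{g,2}$ given in eqs.~(\ref{eq:Xq2}) and~(\ref{eq:Xg2}). Antiquarks have
the same function as quarks.

\subsection{Analytic results}
\label{sec:q}
The abelian triple collinear splitting function, eq.~(33) of Catani and Grazzini~\cite{cg}, gives
\begin{equation}
M_q=\frac{A}{s_1s_3}+\frac{B_1}{s\,s_1}+\frac{B_2}{s\,s_3}
+\frac{1-\e}{s^2}\Big[2\e-(1-\e)\Big(\frac{s_3}{s_1}+\frac{s_1}{s_3}\Big)\Big],
\label{eq:Mq}
\end{equation}
where
\begin{align*}
A&=z_1\Big[\frac{1+z_1^2-\e(z^2+z_2^2)}{zz_2}-\e(1+\e)\Big],\\
B_1&=\frac{z_1\zb+y^3-\e y\,(z^2+zz_2+z_2^2)}{zz_2}+\e^2(1+z_1).
\end{align*}
The coefficient $B_2$ follows from $B_1$ by $z\leftrightarrow z_2$, which exchanges $y$ and $\zb$.

To integrate over all $\theta_2$ we set $k=\theta_2-z_1\theta_1/y$. Then
\[
s=yz_2\,(k^2+a\,e^{\omega}),\qquad s_3=z_1z_2\,(k-\xi\theta_1)^2,\qquad
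\omega=\ln\frac{zz_1}{y^2z_2}.
\]
The integrals are tadpoles and bubbles in $2-2\e$ dimensions. In units of
$G\,(ae^\omega)^{-\e}/(z_2s_1)$ they are
\begin{align}
\frac1{s_1s_3}&\to0,&\frac1{s^2}&\to1,&
\frac{s_3}{s_1s^2}&\to\frac{(1/\e-1)z_1+zz_2}{y^2},\nonumber\\
\frac1{s\,s_1}&\to\frac1{\e y},&\frac1{s\,s_3}&\to\frac H\zb,&
\frac{s_1}{s_3s^2}&\to(1+2\e)\frac{z_1H}{\zb^2}+\frac y\zb .
\label{eq:ints}
\end{align}
Here, with $\kappa=zz_2/(y\zb)$ and $\ell=\ln(1-\kappa)=\ln[z_1/(y\zb)]$, the Feynman parameter
integral is
\begin{equation}
H=e^{\e\ell}\int_0^1\frac{dx}{[x(1-\kappa x)]^{1+\e}}
=-\frac1\e-2\ell+\e\big[2\Li_2(\kappa)-\ell^2\big]+O(\e^2).
\end{equation}
The last entry of eq.~(\ref{eq:ints}) is reduced to $H$ by integrating
$\partial_x[x^{-\e}(1-\kappa x)^{-1-\e}]$.

Let $T/\e$ be the integral of $M_q$ in the same units. Using
\[
\frac{B_1}{y}-\frac{B_2}{\zb}=\frac y\zb-\frac\zb y+\e^2(1+z_1)\Big(\frac1y-\frac1\zb\Big),
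\]
we find $T=T_0+\e T_1+\e^2T_2+\dots$, with
\begin{align}
T_0&=\frac y\zb-\frac\zb y+\frac{z_1}{\zb^2}-\frac{z_1}{y^2},\qquad\qquad
T_1=\frac{3z_1-zz_2}{y^2}-\frac y\zb-2\ell B_0,\nonumber\\
T_2&=2+\frac{1+z_1}{y}+\frac{2y-1-z_1}{\zb}+\frac{2zz_2-3z_1}{y^2}-\frac{3z_1}{\zb^2}\nonumber\\
&\quad+\big[2\Li_2(\kappa)-\ell^2\big]B_0+2\ell\Big(1+\frac z{z_2}+\frac{z_2}z\Big),
\end{align}
where $B_0=P(z)/z_2-1/(z\zb)-z_1/(z\zb^2)$. By eq.~(\ref{eq:ps}), the real contribution to $X_q$
is $\int_0^{\zb}dz_2\,e^{\e\lambda}\,T$, with $\lambda=\ln[zy^2/(z_1^3z_2)]$. Every factor $1/z_2$
multiplies a function that vanishes at $\kappa=0$, so we may expand in $\e$ under the integral.

The one-loop splitting function is eq.~(33) of Ref.~\cite{rw} with $C_A=0$. With
$\lambda_0=\ln(z/\zb^3)$, it contributes
\[
\frac{\cos(\pi\e)\,\Gamma^2(1-\e)}{\Gamma(1-2\e)}\,e^{\e\lambda_0}\,V,\qquad
V=\frac{2P(z,\e)}{\e}\Big[1-{}_2F_1\Big(1,-\e;1-\e;-\frac z\zb\Big)\Big]-\frac{\e(1-\e z)}{1-2\e}
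\]
to $X_q$. The first factor is $1-4\zeta_2\e^2+O(\e^3)$. Writing $l_0=\ln z$, $l_1=\ln\zb$ and
$P=P(z)$, the expansion coefficients of $V$ are
\begin{gather*}
V_0=2Pl_1,\qquad V_1=2P\,\Li_2(-z/\zb)-2zl_1-1,\\
V_2=2P\,\Li_3(-z/\zb)-2z\,\Li_2(-z/\zb)-2+z .
\end{gather*}
Hence
\begin{equation}
X_{q,2}=\int_0^{\zb}dz_2\Big(T_2+\lambda T_1+\frac{\lambda^2}{2}T_0\Big)
+V_2+\lambda_0V_1+\Big(\frac{\lambda_0^2}{2}-4\zeta_2\Big)V_0 .
\label{eq:Xq2}
\end{equation}

We now verify eq.~(\ref{eq:poles}). Direct integration gives
$X_{q,0}=Y_{q,0}=2Pl_1+(2-z)l_0+2-z/2$, and
\begin{align*}
\int dz_2\,T_1&=2P\,[\zeta_2-\Li_2(\zb)]+\Big(\frac2\zb-\frac z{\zb^2}-3-z\Big)l_0
-\frac1\zb-\frac92+\frac{7z}2,\\
\int dz_2\,\lambda T_0&=(2-z)\Big[\frac{l_0^2}2-4\zeta_2+4\Li_2(z)\Big]
+\Big(1-\frac{3z}2+\frac{z^3}{\zb^2}\Big)l_0+(2z-8)l_1+3+\frac1\zb,\\
Y_{q,1}&=4P\,[\Li_2(z)+l_0l_1-l_1^2]-2(2-z)[\zeta_2-\Li_2(z)]+(4-z)l_0-(4+z)l_1-1-\frac z2 .
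\end{align*}
The coefficient $X_{q,1}$ is the sum of the first two lines and $V_1+\lambda_0V_0$. Therefore
\begin{align}
X_{q,1}-2Y_{q,1}&=P\,\big[l_1^2+4l_0l_1+8\Li_2(\zb)-8\zeta_2\big]+\Big(1-\frac z2\Big)l_0^2
\nonumber\\
&\quad+\Big(\frac z2-8\Big)l_0+2zl_1-\frac12+\frac{9z}2 .
\end{align}
This is the known time-like kernel $P_q^{(1)}$~\cite{fp,gdrg}.

\section{Photon from a gluon}
\label{sec:g}
The splitting $g\to\gamma q\bar q$ has no virtual correction at this order. Spin correlations
average out, because the isolation criterion is invariant under rotations about the photon. Both
the criterion and the splitting function, eq.~(40) of Catani and Grazzini~\cite{cg}, are
symmetric under $1\leftrightarrow2$. We write the squared matrix element as
$M_g+(1\leftrightarrow2)$, which accounts for the factor of two in $c_g$:
\begin{equation}
M_g=\frac{C\,\theta(b>a)}{s_1s_2}-\frac{1}{s\,s_1}\Big[1+2z+\e-\frac{2y}{1-\e}\Big]
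-\frac1{s^2}-(1-\e)\frac{s_3}{s_1s^2}.
\label{eq:Mg}
\end{equation}
Here $C=C_0-C_1\e/(1-\e)$, with $C_1=2z+4z_1z_2$ and $C_0=2+2z^2-C_1$.

\subsection{Analytic results}
The only new integral is $\int[d\theta_2]\,\theta(b>a)/b=Na^{-\e}/\e$. Together with
eq.~(\ref{eq:ints}), and with $\lambda'=\lambda+\omega$, it gives
\begin{equation}
X_g=\int_0^{\zb}dz_2\Big[\frac NG\,\frac Cz\,e^{\e\lambda'}
-\big(Q_0+\e Q_1+\e^2Q_2+\dots\big)e^{\e\lambda}\Big],
\end{equation}
where
\[
Q_0=\frac{1+2z}y-2+\frac{z_1}{y^2},\qquad Q_1=\frac1y-1+\frac{zz_2-2z_1}{y^2},\qquad
Q_2=\frac{z_1-zz_2}{y^2}-2 .
\]
The coefficient needed in eq.~(\ref{eq:main}) is thus
\begin{equation}
X_{g,2}=\int_0^{\zb}dz_2\Big[\frac{C_0}z\Big(\frac{\lambda'^2}2-\zeta_2\Big)
-\frac{C_1}z(1+\lambda')-Q_2-\lambda Q_1-\frac{\lambda^2}2Q_0\Big].
\label{eq:Xg2}
\end{equation}
The first condition in eq.~(\ref{eq:poles}) holds because $C_0/z-Q_0=p_g(y,0)P(\xi)/y$. For the
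second we find
\begin{align}
X_{g,1}-2Y_{g,1}&=\int_z^1dy\,\Big\{\Big[\frac z{y^2}-\frac{2(1+z)}y+\frac4z+6+4z
-\frac{8y(1+z-y)}z\Big]\omega\nonumber\\
&\hspace{2.2cm}-\frac z{y^2}+\frac{1-3z}y+3+4z-\frac{4y(1+z-y)}z\Big\}\nonumber\\
&=(1+z)l_0^2+\Big(\frac8{3z}+5+7z+\frac{8z^2}3\Big)l_0+\frac{46}{9z}-2+6z-\frac{82z^2}9 .
\end{align}
This is the known kernel $P_g^{(1)}$~\cite{fp,antenna}, which completes the derivation of
eq.~(\ref{eq:main}).

The pole cancellation tests $X_{i,0}$ and $X_{i,1}$ in both channels. The coefficients $X_{i,2}$
are the next terms of the same $d$-dimensional expressions. Differentiating eq.~(\ref{eq:main})
with respect to $\mu$ shows that $F_i$ obeys the same inhomogeneous evolution equation as $D_i$.
The result therefore also supplies the $O(\alpha\alpha_s)$ boundary condition for the
resummation of $\ln R$~\cite{cfgp,bfx}.

\section{Diphoton + jets}
\subsection{Conversion between isolation criteria}
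Let $\Delta$ denote the difference between any two criteria. The direct term
$d\hat\sigma_{\gamma\gamma}$ in eq.~(\ref{eq:fact}) cancels in this difference, and with it all
two-loop hard amplitudes. Through NNLO, for any number of jets,
\begin{align}
\Delta d\sigma&=\frac\alpha{2\pi}\sum_i\Big[\big(d\hat\sigma^{\rm LO}_{\gamma i}
+d\hat\sigma^{\rm NLO}_{\gamma i}\big)\otimes\Delta F_i^{(0)}
+\frac{\alpha_s}{2\pi}\,d\hat\sigma^{\rm LO}_{\gamma i}\otimes\Delta F_i^{(1)}\Big]\nonumber\\
&\quad+\Big(\frac\alpha{2\pi}\Big)^2\sum_{i,j}d\hat\sigma^{\rm LO}_{ij}\otimes
\Delta\big(F_i^{(0)}F_j^{(0)}\big).
\label{eq:convert}
\end{align}
The sums run over partons, and $d\hat\sigma^{\rm NLO}$ is the NLO correction alone. For one jet,
eq.~(\ref{eq:convert}) converts the results of Refs.~\cite{chawdhry,buccioni} to a fixed cone.
Its most demanding input is the production of a photon and two partons at NLO. For two jets it
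determines the NNLO isolation dependence without the two-loop six-point amplitudes.

If a hybrid cone has $R_d\ll R$, the outer cone may instead be kept in $d\hat\sigma$ as part of
the observable. Equation~(\ref{eq:convert}) then applies to the inner cone alone. It holds up to
powers of $R_d/R$, and $R$ need not be small.

\subsection{Results for tight isolation}
We now take $\Delta$ to be a fixed cone minus a criterion with the same $R$ and $\eg$, whose
profile is
\[
\rho(\eg v)=R^2\,r(v),\qquad r(v)=\beta\,v^{1/n}\qquad(v<1).
\]
The smooth cone has $\beta=1$. A hybrid cone with $\e_d\geq\eg$ has
$\beta=(R_d/R)^2(\eg/\e_d)^{1/n}$. Let $z_0=1/(1+\eg)$ and $\mathcal L=L+2l_1$, with $L$
evaluated for this profile. Then
\[
\Delta F_i^{(0)}=\theta(z>z_0)\,\big[d_i+e_i^2(P\mathcal L+z)\big].
\]
For $z>z_0$, $\Delta F_i^{(1)}$ is minus eq.~(\ref{eq:main}). For $z<z_0$ both criteria have
$\rho=R^2$, so $U_i$ cancels and
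\begin{align}
\Delta F_i^{(1)}&=c_i\,\Delta W_i-\sum_j\int_z^{z/z_0}\frac{dy}y\,K_{ij}(y)\,\Delta F_j^{(0)}(z/y),
\label{eq:dF}\\
\Delta W_i&=\eg z\int_0^1dv\,\Big[\Phi_1(r)\big|_{z_1=\eg zv}+\Phi_2(r)\big|_{z_2=\eg zv}\Big].
\nonumber
\end{align}
These expressions are exact in $\eg$. We keep the convolution as it stands and expand the other
terms. We drop contributions of order $\eg^2$ times logarithms after integration against a
smooth function that vanishes near $z=0$.

For $z_1\ll\zb$ and for $z_2\ll\zb$, respectively, eq.~(\ref{eq:Mq}) gives
\begin{equation}
m_q(t,1)-m_q(0,1)\simeq\frac{t}{1-t}\,\frac P\zb,\qquad
m_q(1,t)\simeq\frac{2Pt}{1-t}\Big(\frac1{z_2}-\frac t\zb\Big).
\label{eq:single}
\end{equation}
The corrections are of order $z_1/\zb^2$ and $z_2/\zb^2$, so they matter only for $\zb\sim\eg$.
In that region we may use the limit $z\to1$ at fixed $z_1/z_2$:
\begin{align}
m_q(t,1)-m_q(0,1)&\simeq\frac t{1-t}\Big[\frac2{z_2}-\frac1{z_2+z_1t}
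-\frac{z_1t}{(z_2+z_1t)^2}\Big],\nonumber\\
m_q(1,t)&\simeq\frac t{1-t}\Big[\frac2{z_2}-\frac{2t}{z_1+z_2t}+\frac{z_2t}{(z_1+z_2t)^2}\Big].
\label{eq:double}
\end{align}
We insert eq.~(\ref{eq:single}) into $\Delta W_q$ and use $\int_0^rdt\,\ln(r/t)/(1-t)=\Li_2(r)$.
The difference between eqs.~(\ref{eq:double}) and~(\ref{eq:single}), integrated over $\zb>\eg$,
adds an endpoint term. With $h=1-v+vt$ the result is
\begin{gather}
\Delta W_q=\theta(z<z_0)\,P(z)\Big[2n\,\Li_3(\beta)+\eg\frac z\zb\,k_1\Big]
+\eg\,k_0\,\delta(1-z),\label{eq:tight}\\
k_1=\int_0^1dv\,\big[2r-\Li_2(r)\big],\qquad
k_0=\int_0^1dv\int_0^rdt\,\frac{\ln(r/t)}{1-t}\big[(1+2t)\ln h-2\ln(1-v)\big].\nonumber
\end{gather}
For $n=1$ one has $k_1=1+\beta-\Li_2(\beta)+(1/\beta-1)\ln(1-\beta)$.

For $z>z_0$ we need eq.~(\ref{eq:main}) at $z\to1$. With $z_1=u\zb$, the integrals of
section~\ref{sec:q} become, through $O(\e^2)$,
\begin{align*}
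\int dz_2\,e^{\e\lambda}T&\to\zb^{-4\e}\Big[\frac32+(2+2\zeta_2)\e
+\Big(\frac52-\frac{13}2\zeta_2+14\zeta_3\Big)\e^2\Big],\\
Y_q&\to(1-\e)\,\zb^{-2\e}\Big[\frac32+2l_1+4\zeta_2\e+8\zeta_3\e^2\Big].
\end{align*}
In $V$ we have $\Li_2(-z/\zb)\to-l_1^2/2-\zeta_2$ and $\Li_3(-z/\zb)\to l_1^3/6+\zeta_2l_1$. Since
$r_1=u^{1/n}$, the convolution with $K_{qq}$ tends to $2c_q(\zeta_2\mathcal L-2\zeta_3)/n$.
Altogether,
\begin{align}
-\frac{\Delta F_q^{(1)}}{c_q}&=\Big(l_1+\frac34\Big)\mathcal L^2
-\Big(l_1^2+\frac52-4\zeta_2+\frac{2\zeta_2}n\Big)\mathcal L+\frac{l_1^3}6-\frac{l_1^2}2\nonumber\\
&\quad-\Big(3\zeta_2+\frac12\Big)l_1+\Big(\frac4n-1\Big)\zeta_3+\frac52\zeta_2+\frac34+w_n
\qquad(z>z_0).
\label{eq:endpoint}
\end{align}
The constant $w_n$ is eq.~(\ref{eq:W}) evaluated with eq.~(\ref{eq:double}):
\begin{align*}
w_n=\int_0^1dv\int_0^1\frac{dt}{1-t}\Big\{&\Big[\frac2{1-v}-\frac1h-\frac{vt}{h^2}\Big]\ln\frac1t\\
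&-\theta(t<v^{1/n})\Big[\frac2{1-v}+\frac2v-\frac{1+2t}h\Big]\ln\frac{v^{1/n}}t\Big\}.
\end{align*}
For $n=1$, the two terms $2/(1-v)$ together give $4\zeta_3$, and the term $2/v$ gives
$-2\zeta_3$. The rest of the first line gives $\frac12-3\zeta_2$. The last term gives
$7\zeta_2-\sqrt3\,\pi-2\zeta_3-2\Sigma$, where $\Sigma=\sum_{k\geq1}k^{-3}\binom{2k}{k}^{-1}$. Hence
$w_1=\frac12+4\zeta_2-\sqrt3\,\pi-2\Sigma\approx0.59$.

In the gluon channel, the left-hand sides of eq.~(\ref{eq:single}) are of order $z_1/\zb$ and
$z_2/\zb$. For $z>z_0$, $F_g^{(1)}$ is of order $\zb$ times logarithms. At this accuracy only the
convolution in eq.~(\ref{eq:dF}) remains.

For $\eg\to0$ the only surviving term is $2n\,\Li_3(\beta)P(z)$. Its value at $\beta=1$ is the
smooth cone limit treated in Ref.~\cite{bfx}. The agreement of tight criteria seen at NLO in
Ref.~\cite{ggh} thus does not persist at NNLO, for hybrid cones either.

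The hybrid cone of Refs.~\cite{n3lo,buccioni} has $n=1$, $\eg=0.09$ and $\beta=0.15$. The leading
coefficient is then $2\,\Li_3(0.15)\approx0.31$, compared with $2\zeta_3\approx2.40$ for a smooth
cone. Equation~(\ref{eq:endpoint}), on the other hand, integrates to $\eg$ times up to three
logarithms. For the parameters in use, the limit $\eg\to0$ therefore cannot be assumed to
dominate, and the dependence on the isolation energy has to be kept.

\section{Conclusions}
We have computed the quark and gluon cone fragmentation functions at $O(\alpha\alpha_s)$ for a
general isolation profile, with exact dependence on the isolation energy. The decomposition
(\ref{eq:theta}) confines the $d$-dimensional two-loop integration to one function per channel,
which is the same for all criteria. Its poles reproduce both NLO time-like kernels for photons.
At leading power in the cone radius, the result fixes the isolation dependence of diphoton
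production with any number of jets at NNLO. The same functions apply to other processes with
isolated photons. For tight isolation we obtained the difference between fixed cones and smooth
or hybrid cones through next-to-leading power. The numerical convolution with the hard cross
sections, and the size of the power corrections in $R$ at this order, remain to be studied.

\end{document}
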